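\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}
  {\end{proof}}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Kk}{\mathcal K}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\ob}[1]{\mathsf{#1}}
\newcommand{\obb}[1]{\overline{\mathsf{#1}}}
\newcommand{\mso}{\textsc{mso}}
\newcommand{\fo}{\textsc{fo}}

\title{Jumps and Forks in Graphs of Large Linear Cliquewidth}
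\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boja\'nczyk and Ohlmann proved that every graph class of bounded cliquewidth
and unbounded linear cliquewidth contains, up to flips, arbitrarily deep
members of one of finitely many tree-like families as induced subgraphs.
We give a short, self-contained proof, which uses neither logic nor
factorisation forests. One extremal choice fixes the colours, and the rest
is an argument about reachability in a directed graph. The proof yields ten
obstructions, all taken from the original list.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

This paper gives a short proof of the following theorem.

\begin{theorem}[Boja\'nczyk and Ohlmann~\cite{BO}]\label{thm:informal}
There is an explicit finite list of tree-like obstructions such that every
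class $\Cc$ of bounded cliquewidth satisfies one of the following:
\begin{enumerate}
\item the linear cliquewidth of $\Cc$ is bounded; or
\item for one of the obstructions, graphs of every depth generated by it occur
as induced subgraphs in $\Cc$, up to a flip with boundedly many colours.
\end{enumerate}
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. Our list has ten entries and
is part of the original list of sixteen. Eight of the ten have a common
recursive description, which also gives a quick proof of the logical
consequence drawn in~\cite{BO}.

\begin{corollary}[\cite{BO}]\label{cor:main}
If a class has bounded cliquewidth and unbounded linear cliquewidth, then
subdivisions of all binary trees can be obtained from it by an \fo{}
transduction, and all trees by an \mso{} transduction.
\end{corollary}

\subsubsection*{Context and prior work}
Robertson and Seymour~\cite{RS} showed that graphs of large pathwidth contain
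large trees as minors. Theorem~\ref{thm:informal} is a counterpart for dense
graphs. The case of cographs was settled earlier by Brignall, Korpelainen and
Vatter~\cite{BKV}. The theorem was used in~\cite{BO} to answer a question of
Blumensath and Courcelle~\cite{BC} on the transduction order. Recently Choi and
Oum~\cite{CO} used it, as a black box, to show that excluding a tree as a
vertex-minor bounds linear rankwidth. Siebertz~\cite{Siebertz} proved that
decompositions of bounded cliquewidth can be transduced in \mso{}, a related
result which does not address induced subgraphs.

The only previous proof of Theorem~\ref{thm:informal} that we know is the one
in~\cite{BO}. It applies Colcombet's factorisation theorem~\cite{Colcombet} to
\mso{} theories of contexts, and so cuts a decomposition into uniform layers.
The layers are normalised and made connected, inside an induction on the
number of colours. A sparse case is handled by an analysis of outer components.
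A dense case is handled in stages, which orient the half-graphs, align the
orientations, construct consistent cuts and remove non-trivial cuts. Finally,
linear orders on the layers are glued together.

\subsubsection*{The new proof}
We do not use layers. Call a set of vertices heavy if it induces a graph of
large linear rankwidth. There are three steps.

First, we choose the least number $r$ such that heavy coloured graphs always
have heavy subsets with $r$ colours. This choice gives one colouring which,
inside every heavy node of a decomposition, determines how some heavy subset is
attached to the outside of the node. It replaces the factorisation theorem,
the \mso{} theories and the induction on colours.

Second, we fix a matrix $M$, not necessarily symmetric, which describes the
usual adjacency between two heavy sets, and we draw an arc wherever the graph
disagrees with $M$. A directed path that leaves a heavy set and returns to it,
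seeing only colours in that set, is called a jump. Each of the eight dense
obstructions is one possible shape of a shortest jump.

Third, we prove a Fork Lemma: from any vertex of a heavy strongly connected
graph, one can reach two heavy sets, each by a path that avoids the other. If
$M$ is not symmetric, a fork produces a jump. If $M$ is symmetric and there are
no jumps, repeated forks produce a subdivided binary tree or its line graph.

\subsubsection*{Borrowed ideas}
The obstructions, the notion of entangled colours, and the separation of the
sparse case from the half-graph case come from~\cite{BO}. Our classification of
jumps runs through the same coincidences of colours as their study of
consistent cuts. Lemma~\ref{lem:chain} is a form of their lemma on combining
preorders, and our blocks are a directed version of their components of nodes.
Directed flips, and the fact that sets closed under reachability in them have
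small rank, are due to Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l owski and
Stamoulis~\cite{LowRank}. Growing a binary tree from connected subgraphs of
large width is familiar from work on pathwidth, see~\cite{GJNW}. The tripod
argument at the end of Section~\ref{sec:nojumps} follows
Hickingbotham~\cite{Hick}. All these steps are proved below.

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} collects definitions and four elementary lemmas.
Section~\ref{sec:main} presents the obstructions and derives the main theorem
from three lemmas, which are proved in Sections~\ref{sec:prep},
\ref{sec:jumps} and~\ref{sec:nojumps}. Section~\ref{sec:transductions} proves
Corollary~\ref{cor:main} and is not needed for the theorem.

%======================================================================
\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. Matrices are over the
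two-element field. We put $\adj(u,v)=1$ if $uv$ is an edge, and $\adj(u,v)=0$
otherwise. We use only two standard facts about
cliquewidth~\cite{CourcelleOlariu}, recalled in the next two subsections.

\subsection{Rank and weight}
The \emph{rank} of a set $X$ of vertices is the rank of the adjacency matrix
between $X$ and its complement~\cite{OS}. The \emph{linear rankwidth} of a
graph is the least $w$ such that its vertices can be ordered with all prefixes
of rank at most $w$. The \emph{weight} $\wt X$ of a set $X$ in a graph $G$ is
the linear rankwidth of $G[X]$, and $\wt G=\wt{V(G)}$. Weight is monotone under
inclusion, and sets with at most one vertex have weight~$0$.

The vertices of a prefix of rank at most $w$ have at most $2^w$ different
neighbourhoods outside the prefix. Using these as colours, with one more colour
for the next vertex, we can build the graph one vertex at a time. Hence
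\emph{a class of unbounded linear cliquewidth has unbounded weight}.

\begin{lemma}\label{lem:chain}
Let $\emptyset=L_0\subseteq L_1\subseteq\dots\subseteq L_t=U$, with $t\ge1$, be
sets of rank at most $a$ in $G[U]$. Then
$\wt{L_{i+1}\setminus L_i}\ge\wt U-2a$ for some $i$.
\end{lemma}

\begin{proof}
Concatenate optimal orders of the sets $B_i=L_{i+1}\setminus L_i$. Consider the
matrix of a prefix $L_i\cup P$, where $P$ is a prefix of $B_i$. Its rows in
$L_i$ have rank at most $a$, and so do its columns outside $L_{i+1}$. What
remains is the matrix between $P$ and $B_i\setminus P$, of rank at most
$\wt{B_i}$.
\end{proof}

\subsection{Tree decompositions}
An \emph{$r$-coloured graph} is a graph with a map $c$ from its vertices to
$[r]$. Two vertices of a set $N$ have the same \emph{$N$-type} if they have the
same colour and the same neighbours outside $N$.

\begin{definition}
A \emph{$k$-decomposition} of a coloured graph is a rooted binary tree whose
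leaves are the vertices, such that every node $N$, identified with the set of
leaves below it, has at most $k$ different $N$-types.
\end{definition}

This is a coloured version of module-width~\cite{Rao}. Nodes have rank at most
$k$. Intersecting all nodes with a set $U$ gives a $k$-decomposition of $G[U]$.
\emph{A graph of cliquewidth at most $k$, with all vertices given one colour,
has a $k$-decomposition}, namely the syntax tree of an expression for it.
Indeed, vertices that look alike in a subexpression are treated alike by all
later operations.

\begin{lemma}\label{lem:branch}
Fix a $k$-decomposition, a set $U$ of vertices, and $w\ge1$. If
$\wt U\ge w+2k$, then there are two disjoint nodes $N$ with
$\wt{U\cap N}\ge w$. If $\wt U\ge w+4k$, then there are three pairwise disjoint
such nodes.
\end{lemma}

\begin{proof}
Call a node $N$ big if $\wt{U\cap N}\ge w$. If no two big nodes are disjoint,
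they form a path $N_1\subset\dots\subset N_t$ that ends at the root. The node
$N_1$ is not a leaf; let $N_0$ be one of its children. Then $N_0$ and all the
differences $N_{i+1}\setminus N_i$ are nodes that are not big.
Lemma~\ref{lem:chain}, applied to the sets $U\cap N_i$, gives $\wt U<w+2k$.
For the second statement, apply the first with $w+2k$, and then again inside
one of the two nodes obtained.
\end{proof}

\subsection{Flips and directed flips}
Let $G$ be an $r$-coloured graph and $M$ an $r\times r$ matrix. For distinct
vertices $u,v$ put
\[
\arc(u,v)=\adj(u,v)+M(c(u),c(v)).
\]
The \emph{directed flip} $\vec G$ has an arc from $u$ to $v$ when
$\arc(u,v)=1$. If $M$ is symmetric, then $\vec G$ is an undirected graph. The
graphs obtained in this way, from any $r$-colouring and any symmetric matrix,
are the \emph{$r$-flips} of the underlying graph.

Colours $a,b$ are \emph{entangled} if $M(a,b)\ne M(b,a)$. No colour is
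entangled with itself. A colour is \emph{local} if it is entangled with no
colour. By definition,
\begin{equation}\label{eq:entangled}
\arc(u,v)\neq\arc(v,u)
\quad\Longleftrightarrow\quad
c(u)\text{ and }c(v)\text{ are entangled}.
\end{equation}
If there is no arc from $X$ to a disjoint set $Y$, then the adjacency matrix
between them is given by $M$, and so has rank at most $r$. Arcs, directed paths
and strong connectivity always refer to $\vec G$. Rank and weight always refer
to~$G$.

\begin{example}
The half-graph has vertices $a_1,b_1,\dots,a_n,b_n$ and edges $a_ib_j$ for
$i\le j$. Give colour $1$ to the $a_i$ and colour $2$ to the $b_j$, and let
$M(1,2)$ be the only nonzero entry of $M$. Then all arcs point backwards in the
listed order, so the strong components are single vertices.
\end{example}

\begin{lemma}\label{lem:component}
Every nonempty set $U$ has a strong component of weight at least $\wt U-2r$.
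\end{lemma}

\begin{proof}
List the strong components of $\vec G[U]$ so that no arc goes from an earlier
one to a later one, and apply Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Large classes}
A class of coloured graphs is \emph{large} if it is closed under induced
subgraphs and has unbounded weight. A \emph{parameter} is a function $\varphi$
from coloured graphs to natural numbers that does not increase on passing to an
induced subgraph. It \emph{grows} on a class if, for every $w$, all graphs of
sufficiently large weight in the class satisfy $\varphi\ge w$. Our parameters
are defined as maxima, and the maximum of the empty set is~$0$.

\begin{lemma}\label{lem:focus}
A parameter that does not grow on a large class is bounded on a large subclass.
Hence, given finitely many parameters, every large class has a large subclass
on which each of them either grows or is bounded.
\end{lemma}

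\begin{proof}
If $\varphi$ does not grow, then for some $w$ the graphs with $\varphi<w$ have
unbounded weight, and they form a large subclass. Growing and being bounded
both pass to subclasses, so the parameters can be treated one at a time.
\end{proof}

%======================================================================
\section{Obstructions, main result and three lemmas}\label{sec:main}

\subsection{Obstructions}
Each obstruction \emph{generates} graphs of depth $0,1,2,\dots$ by a recursive
rule. In a recursive step, the two graphs used need not be isomorphic.

\subsubsection*{Sparse obstructions}
The obstructions $\ob A$ and $\ob B$ generate rooted graphs. For both, the
graph of depth $0$ is a single vertex. To obtain depth $n+1$, take two disjoint
graphs of depth $n$ and proceed as follows.
\begin{itemize}
\item For $\ob A$, add a new root and join it to the two old roots.
\item For $\ob B$, add a triangle and join two of its corners to the two old
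roots, one to each. The third corner is the new root.
\end{itemize}
Each join is a new path with at least one edge. Thus $\ob A$ generates
subdivided full binary trees, and $\ob B$ generates line graphs of subdivided
binary trees.

\subsubsection*{Dense obstructions}
These generate graphs with labelled vertices. A dense obstruction consists of a
number $m$, a set $\Lambda\subseteq[m]\times[m]$ and a kind of \emph{gadget},
as in the following table, where $ij$ stands for $(i,j)$.
\[
\begin{array}{c|c|l|l}
 & m & \Lambda & \text{gadget}\\ \hline
\ob C  & 1 & 11         & \text{a vertex with label }1\\
\ob D  & 2 & 12,\ 21    & \text{a vertex with label }1\\
\ob F  & 3 & 12,\ 23    & \text{a vertex with label }2\\
\obb F & 3 & 12,\ 23,\ 13 & \text{a vertex with label }2
\end{array}
\qquad\qquad
\begin{array}{c|c|l|l}
 & m & \Lambda & \text{gadget}\\ \hline
\ob E  & 2 & 12         & \text{a path}\\
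\ob H  & 3 & 12,\ 23    & \text{a path}\\
\ob G  & 4 & 12,\ 34    & \text{a path}\\
\obb G & 4 & 12,\ 23,\ 34 & \text{a path}
\end{array}
\]
A path gadget is any path with at least one edge whose ends have labels $m$ and
$1$ and whose inner vertices have label $0$. We put $\Lambda(i,j)=1$ if
$(i,j)\in\Lambda$, and $\Lambda(i,j)=0$ otherwise, in particular when $i$ or
$j$ is $0$.

The graph of depth $0$ has one vertex of each label $1,\dots,m$, and for $i<j$
the vertices labelled $i$ and $j$ are adjacent when $\Lambda(i,j)=1$. To obtain
depth $n+1$, take two disjoint graphs of depth $n$, a left one and a right one.
Whenever $\Lambda(i,j)=1$, join all vertices labelled $i$ on the left to all
vertices labelled $j$ on the right. Then add a gadget, with no edges to the
rest of the graph.

\subsubsection*{Comparison with the original list}
The letters are those of~\cite{BO}. Choi and Oum~\cite[Section~3]{CO} write out
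that list as eleven families, merging obstructions that differ only by
subdivision. Our $\ob A,\ob B,\ob E,\ob F,\obb F,\ob G,\obb G,\ob H$ are exactly
the families with these names. Our $\ob C$ is the complement of theirs, which
is the comparability graph of a binary tree. Our $\ob D$ turns into theirs if
we flip between labels $1$ and $2$ and delete the label-$1$ vertices of depth
$0$. Both changes are flips along labels, and can be absorbed in the flip
constructed in Section~\ref{sec:jumps}. The remaining family $\ob I$ is not
needed.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $\Cc$ be a class of graphs of cliquewidth at most $k$ and unbounded linear
cliquewidth. Then one of the ten obstructions has the following property: for
every $n$, some graph in $\Cc$ has an induced subgraph which is a $(k+4)$-flip
of a graph of depth $n$ generated by the obstruction.
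\end{theorem}

A class with this property is said to \emph{witness} the obstruction. From now
on, $\Cc$ and $k$ are fixed as in the theorem.

\subsection{The three lemmas}
A vertex $y\notin X$ is \emph{uniform on $X$} if, for $x\in X$, the value
$\adj(y,x)$ depends only on the colour of $x$. The arcs between $y$ and $x$
then also depend only on the colour of $x$.

\begin{definition}[Prepared class]
Let $r\le k$, let $M$ be an $r\times r$ matrix, and let $\Kk$ be a large class
of $r$-coloured graphs that have $k$-decompositions. We call $\Kk$, equipped
with $M$, \emph{prepared} if there are a number $w_0$ and a function $f\ge1$
such that the following hold for all $G\in\Kk$ and all $w$.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} Every set of weight at least $w_0$ contains all $r$ colours.
\item\label{P2} If $N$ is a node of a $k$-decomposition of $G$, then every set
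$Y\subseteq N$ of weight at least $f(w)$ has a subset of weight at least $w$ on
which all vertices outside $N$ are uniform.
\item\label{P3} If $\wt G\ge f(w)$, then there are disjoint sets $X_1,X_2$ of
weight at least $w$ with no arc from $X_1$ to $X_2$.
\end{enumerate}
\end{definition}

A large subclass of a prepared class is prepared.

\begin{definition}[Jump]
A \emph{jump over} a set $X$ is a directed path $p_1\dots p_t$, with $t\ge1$,
whose vertices lie outside $X$ and are uniform on $X$, such that there is an
arc from $X$ to $p_1$ and an arc from $p_t$ to $X$. A class is
\emph{jump-free} if, for some $w_1$, none of its graphs has a jump over a set
of weight at least~$w_1$.
\end{definition}

\begin{lemma}\label{lem:prep}
There is a prepared class whose members are coloured induced subgraphs of
graphs in~$\Cc$.
\end{lemma}

\begin{lemma}\label{lem:jumps}
A prepared class witnesses a dense obstruction or has a large jump-free
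subclass.
\end{lemma}

\begin{lemma}\label{lem:nojumps}
A prepared jump-free class witnesses a sparse obstruction.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the three lemmas]
The class given by Lemma~\ref{lem:prep} witnesses an obstruction by
Lemmas~\ref{lem:jumps} and~\ref{lem:nojumps}. Hence so does $\Cc$.
\end{proof}

%======================================================================
\section{Preparation: choosing the colours and the matrix}\label{sec:prep}

\begin{proof}[Proof of Lemma~\ref{lem:prep}]
Let $\Kk_0$ consist of all $k$-coloured graphs that have a $k$-decomposition
and whose underlying graph is an induced subgraph of a graph in $\Cc$. This
class is large, by the two facts about cliquewidth.

\subsubsection*{The colours}
Let $\varphi_j(G)$ be the largest weight of a set that uses at most $j$
colours. Then $\varphi_k$ grows on $\Kk_0$ and $\varphi_0$ does not. Let $r$ be
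the least number such that $\varphi_r$ grows on $\Kk_0$. By
Lemma~\ref{lem:focus}, there is $w_0$ such that the graphs in $\Kk_0$ with
$\varphi_{r-1}<w_0$ form a large class. Since $\varphi_r$ grows, this class has
members of arbitrarily large weight that use at most $r$ colours. It is also
closed under permuting colours. So its members with colours in $[r]$ form a
large class $\Kk_1$, which satisfies~\ref{P1}.

We show that $\Kk_1$ also satisfies~\ref{P2}. Choose $f(w)\ge1$ so that all
graphs in $\Kk_0$ of weight at least $f(w)$ have $\varphi_r\ge\max(w,w_0)$. Let
$G\in\Kk_1$, and let $N$ and $Y$ be as in~\ref{P2}. Give $G[Y]$ a new
colouring, in which the colour of a vertex is its $N$-type in $G$. The subtree
below $N$, restricted to $Y$, is a $k$-decomposition of this new coloured
graph. Indeed, if $N'\subseteq N$ is a node, then vertices with the same
$N'$-type in $G$ have the same $N$-type and the same neighbours in
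$Y\setminus N'$. So the new coloured graph belongs to $\Kk_0$.

Consequently, some $X\subseteq Y$ of weight at least $\max(w,w_0)$ meets at
most $r$ of the $N$-types. By~\ref{P1}, $X$ contains all $r$ original colours.
Each $N$-type lies within one original colour, so $X$ meets exactly one
$N$-type of each colour. Thus vertices of $X$ with the same original colour
have the same neighbours outside $N$, as required.

\subsubsection*{The matrix}
For an $r\times r$ matrix $M$, let $\psi_M(G)$ be the largest value of
$\min(\wt{X_1},\wt{X_2})$ over disjoint sets $X_1,X_2$ with no arc from $X_1$
to $X_2$ in the directed flip by $M$. Suppose that $G\in\Kk_1$ has weight at
least $f(w)+2k$. By Lemma~\ref{lem:branch}, it has two disjoint nodes of weight
at least $f(w)$. By~\ref{P2}, they contain sets $X_1,X_2$ of weight at least
$w$ such that every vertex of either set is uniform on the other. So for
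$x_1\in X_1$ and $x_2\in X_2$, the value $\adj(x_1,x_2)$ depends only on
$(c(x_1),c(x_2))$. This means that $\psi_M(G)\ge w$ for some $M$.

Hence the finitely many parameters $\psi_M$ cannot all be bounded on a large
subclass of $\Kk_1$. By Lemma~\ref{lem:focus}, one of them grows on a large
subclass. After increasing $f$, this subclass and this matrix
satisfy~\ref{P3}.
\end{proof}

%======================================================================
\section{The case with jumps}\label{sec:jumps}

\begin{proof}[Proof of Lemma~\ref{lem:jumps}]
Let $\Kk$ be prepared. A \emph{scheme} is a dense obstruction together with a
map $\gamma\colon[m]\to[r]$, not necessarily injective, such that for all
$i,j\in[m]$,
\begin{equation}\label{eq:scheme}
\Lambda(i,j)\neq\Lambda(j,i)
\quad\Longleftrightarrow\quad
\gamma(i)\text{ and }\gamma(j)\text{ are entangled}.
\end{equation}
There are finitely many schemes. Under a given scheme, a vertex $v$ may receive
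label $i\in[m]$ if $c(v)=\gamma(i)$. If the gadget of the obstruction is a path
and $c(v)$ is local, then $v$ may also receive label $0$. Given a set $Z$ with
such a labelling $\ell$, define a graph $Z^*$ on $Z$ by
\begin{equation}\label{eq:star}
\adj^*(u,v)=\Lambda(\ell(u),\ell(v))+\arc(u,v).
\end{equation}
This is symmetric in $u$ and $v$, by~\eqref{eq:entangled}
and~\eqref{eq:scheme}. The difference between $\adj^*(u,v)$ and $\adj(u,v)$
depends only on the pairs (label, colour) of $u$ and $v$, and at most
$m+r\le k+4$ such pairs are possible. So $G[Z]$ is a $(k+4)$-flip of $Z^*$.

Say that a set $X$ \emph{accepts} a scheme if there is a labelled set $P$,
disjoint from $X$, such that
\begin{itemize}
\item $P^*$ is a gadget of the obstruction; and
\item $\adj^*(p,x)=0$ for all $p\in P$ and $x\in X$, whichever permitted label
$x$ receives.
\end{itemize}

\begin{claim}\label{claim:classify}
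If $X$ contains all colours and there is a jump over $X$, then $X$ accepts some
scheme.
\end{claim}

\begin{claimproof}
Let $P=p_1\dots p_t$ be a shortest jump over $X$.

\smallskip\noindent\emph{Case $t=1$.}
Write $y=p_1$ and $a=c(y)$, and let $X_b$ be the set of vertices of colour $b$
in $X$. Since $y$ is uniform on $X$, an arc between $y$ and one vertex of $X_b$
is present, with the same direction, for all vertices of $X_b$. If $b$ is not
entangled with $a$, such arcs go both ways. Use the first of the following
cases that applies.
\begin{enumerate}
\item There are arcs between $y$ and $X_a$. Take $\ob C$ with $\gamma=(a)$.
\item There are arcs between $y$ and $X_b$ for some $b$ not entangled with $a$.
Take $\ob D$ with $\gamma=(a,b)$.
\item Otherwise, choose $b,d$ with arcs from $X_b$ to $y$ and from $y$ to
$X_d$. Both colours are entangled with $a$. Take $\gamma=(b,a,d)$, with
$\obb F$ if $b,d$ are entangled and with $\ob F$ if they are not.
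\end{enumerate}
In each case~\eqref{eq:scheme} holds. Give $y$ the label of the gadget, which
is $1$, $1$ and $2$ respectively. Let $x\in X$ be labelled. In cases (2) and
(3), if $x$ has the same label as $y$, then both terms in~\eqref{eq:star} are
$0$. In all other situations both terms are $1$, when evaluated at $(x,y)$ for
label $1$ in case (3), and at $(y,x)$ otherwise. So $\adj^*(y,x)=0$.

\smallskip\noindent\emph{Case $t\ge2$.}
Since $P$ is shortest, there is no arc
\begin{equation}\label{eq:shortest}
\text{from $p_i$ to $X$ for $i<t$,}\qquad
\text{from $X$ to $p_i$ for $i>1$,}\qquad
\text{from $p_i$ to $p_j$ for $j>i+1$.}
\end{equation}
The inner vertices of $P$ thus have no arcs to or from $X$. As $X$ contains all
colours, their colours are local by~\eqref{eq:entangled}. Each end of $P$ has
an arc to or from $X$ whose reverse is missing, so the colours $a=c(p_t)$ and
$b=c(p_1)$ are not local. Use the first of the following cases that applies.
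\begin{enumerate}
\item The colours $a,b$ are entangled. Take $\ob E$ with $\gamma=(a,b)$.
\item Some colour $d$ is entangled with both $a$ and $b$. Take $\ob H$ with
$\gamma=(a,d,b)$. This case includes $a=b$.
\item Otherwise, choose $a'$ entangled with $a$, and $b'$ entangled with $b$.
Take $\gamma=(a,a',b',b)$, with $\obb G$ if $a',b'$ are entangled and with
$\ob G$ if they are not.
\end{enumerate}
In each case~\eqref{eq:scheme} holds, because the earlier cases fail. Give
label $m$ to $p_1$, label $1$ to $p_t$, and label $0$ to the inner vertices.
In these four obstructions, $\Lambda(i,j)=0$ whenever $i\in\{0,m\}$ or $j=1$.
So for every labelled $x\in X$ and all $i<j\le t$,
\[
\adj^*(p_i,x)=\arc(p_i,x),\qquad
\adj^*(x,p_t)=\arc(x,p_t),\qquad
\adj^*(p_i,p_j)=\arc(p_i,p_j).
\]
By~\eqref{eq:shortest}, the first two values are $0$, and the third is $1$
exactly when $j=i+1$.
\end{claimproof}

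For a scheme $s$, let $\varphi_s(G)$ be the largest weight of a set that
accepts $s$. By Lemma~\ref{lem:focus}, pass to a large subclass on which every
$\varphi_s$ grows or is bounded. If all are bounded, the subclass is jump-free
by~\ref{P1} and Claim~\ref{claim:classify}. Otherwise fix a scheme $s$ such
that $\varphi_s$ grows. We prove by induction on $n$ that every graph of
sufficiently large weight in the subclass has a labelled set $Z$ such that
$Z^*$ is generated by the obstruction of $s$ with depth $n$.

For $n=0$, repeated use of~\ref{P3} gives disjoint sets $X_1,\dots,X_m$ of
weight at least $w_0$ with no arc from $X_i$ to $X_j$ for $i<j$. By~\ref{P1},
we can pick a vertex of colour $\gamma(i)$ in $X_i$ and give it label $i$.
By~\eqref{eq:star}, these vertices form the graph of depth $0$.

For the induction step, take a set $X$ of large weight that accepts $s$, with
its gadget $P$. By~\ref{P3}, $X$ contains disjoint sets $X_1,X_2$ of large
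weight with no arc from $X_1$ to $X_2$. By induction, they contain labelled
sets $Z_1,Z_2$ that give graphs of depth $n$. By~\eqref{eq:star}, the edges
between $Z_1$ and $Z_2$ are those prescribed by $\Lambda$, with $Z_1$ on the
left. The gadget has no edges to either set. So $(Z_1\cup Z_2\cup P)^*$ has
depth $n+1$.
\end{proof}

%======================================================================
\section{The case without jumps}\label{sec:nojumps}

We now prove Lemma~\ref{lem:nojumps}. Let $\Kk$ be prepared and jump-free. Fix
$w_1\ge w_0$ such that there is no jump over a set of weight at least $w_1$.
Whenever we consider a graph in $\Kk$, we fix a $k$-decomposition of it.

\subsection{The Fork Lemma}
A \emph{block} is a strong component of $\vec G[N]$ for some node $N$. Two
blocks that meet are nested, since their nodes are nested.

Let $Y$ be a block of the node $N$. A vertex of $N\setminus Y$ has no arc to
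$Y$ or no arc from $Y$, so it is uniform on $Y$. This has two consequences.
First, vertices of $Y$ with the same $N$-type have the same neighbours outside
$Y$, so $Y$ has rank at most $k$. Second, if $\wt Y\ge f(w)$, then
by~\ref{P2} the block $Y$ has a subset of weight at least $w$ on which all
vertices outside $Y$ are uniform. We call such a subset a \emph{core} of $Y$.

For $w\ge1$, a \emph{$w$-piece} is an inclusion-minimal block of weight at
least $w$. Distinct $w$-pieces are disjoint. A block of weight at least $w$
contains a $w$-piece, and contains every $w$-piece that it meets. Two
$w$-pieces form a \emph{fork from} a vertex $z$ if each of them can be reached
from $z$ by a directed path that avoids the other. In particular, neither of
them contains $z$.

\begin{lemma}[Fork Lemma]\label{lem:fork}
Let $G\in\Kk$ be strongly connected, let $w\ge1$, and suppose that
$\wt G\ge w+10k$. Then for every vertex $z$, some two $w$-pieces form a fork
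from $z$.
\end{lemma}

\begin{proof}
Suppose not. For a piece $Y$, let $L(Y)$ be the set of vertices reachable from
$z$ by a directed path that avoids $Y$. This set is empty if $z\in Y$. Every
arc leaving $L(Y)$ ends in $Y$. Therefore $L(Y)$ has rank at most
$k+r\le2k$, and
\begin{equation}\label{eq:closed}
\text{a strongly connected set that avoids $Y$ and meets $L(Y)$ is contained
in $L(Y)$.}
\end{equation}

Take two distinct pieces $Y,Y'$. They do not form a fork, so we may assume that
$Y'$ is disjoint from $L(Y)$. Then $L(Y)\subseteq L(Y')$. A shortest path from
$z$ to $Y$ lies in $L(Y)$ apart from its last vertex, so it also avoids $Y'$.
By~\eqref{eq:closed}, it follows that $Y\subseteq L(Y')$. Thus, if we list the
pieces as $Y_1,\dots,Y_t$ by increasing size of $L_i=L(Y_i)$, then
\[
L_i\cup Y_i\subseteq L_{i+1}\qquad\text{for }1\le i<t.
\]
Put $L_0=\emptyset$, $L_{t+1}=V(G)$ and $Y_0=Y_{t+1}=\emptyset$.

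By Lemma~\ref{lem:chain}, some set $B=L_{i+1}\setminus L_i$ has weight at least
$w+6k$. By Lemma~\ref{lem:branch}, there are three disjoint nodes $N$ with
$\wt{B\cap N}\ge w+2k$. By Lemma~\ref{lem:component}, each of the three sets
$B\cap N$ has a strongly connected subset of weight at least $w$, and this
subset lies in a block of $N$. So we have three disjoint blocks of weight at
least $w$ that meet $B$.

Each of the pieces $Y_i,Y_{i+1}$ is contained in any of these blocks that it
meets. Hence one of the three blocks, say $Z$, avoids both $Y_i$ and $Y_{i+1}$.
By~\eqref{eq:closed}, $Z$ is contained in $L_{i+1}$ and disjoint from $L_i$,
that is, $Z\subseteq B$. Now $Z$ contains a piece $Y_j$, and
$j\notin\{i,i+1\}$. But if $j<i$ then $Y_j\subseteq L_i$, and if $j>i+1$ then
$Y_j$ is disjoint from $L_j\supseteq L_{i+1}$. In both cases $Y_j$ is disjoint
from $B$, a contradiction.
\end{proof}

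\subsection{The matrix is symmetric}

\begin{lemma}\label{lem:symmetric}
No two colours are entangled.
\end{lemma}

\begin{proof}
Suppose that two colours are entangled, and let $w=f(w_1)$. By
Lemma~\ref{lem:component}, there is a strongly connected $G\in\Kk$ of weight at
least $w+10k$. In every $w$-piece choose a core of weight at least $w_1$. Write
$Y\Rightarrow Y'$ if there is an arc from the core of $Y$ to the core of $Y'$.
Cores contain all colours, so by~\eqref{eq:entangled} any two distinct pieces
are related in at least one direction. Hence some piece $Y_0$ is reachable
under $\Rightarrow$ from all pieces: take one that is reachable from as many as
possible.

Pick $z\in Y_0$, and let $Y,Y'$ be a fork from $z$, named so that
$Y'\Rightarrow Y$. Note that $Y\ne Y_0$. Let $X$ be the core of $Y$. Pieces are
strongly connected, so a shortest $\Rightarrow$-sequence from $Y$ to $Y_0$
gives a directed walk that leaves $X$ by an arc and then reaches $z$ without
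visiting $Y$. Continue from $z$ to $Y'$ while avoiding $Y$, then move inside
$Y'$, and return to $X$ by an arc. All inner vertices of this walk lie outside
$Y$, so they are uniform on $X$. The walk therefore contains a jump over $X$,
contrary to the choice of $w_1$.
\end{proof}

\subsection{Growing a tree}
By Lemma~\ref{lem:symmetric}, $\vec G$ is an undirected graph and an $r$-flip
of $G$. In this subsection, edges, neighbours, connectivity and induced
subgraphs refer to $\vec G$. A core of weight at least $w_1$ has no neighbour
outside its block, since such a neighbour would be a one-vertex jump.

\begin{lemma}\label{lem:step}
For every $w$, if $G\in\Kk$ is connected and has sufficiently large weight, and
$z$ is any vertex, then there are disjoint connected sets $K,X_1,X_2$ and
vertices $z_1,z_2$ such that:
\begin{enumerate}
\item $z,z_1,z_2$ are three distinct vertices of $K$;
\item $X_1,X_2$ have weight at least $w$, and there is no edge between them;
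\item $z_i$ is the unique vertex of $K$ with a neighbour in $X_i$, for $i=1,2$;
\item $z$ has exactly one neighbour in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first obtain (1)--(3). Let $w'=\max(w+2k,w_1)$, and take a fork $Y_1,Y_2$ of
$f(w')$-pieces from $z$. Take a core of $Y_i$ of weight at least $w'$, and let
$X_i$ be a component of this core of weight at least $w$, given by
Lemma~\ref{lem:component}. All neighbours of $X_i$ lie in $Y_i$. Since $Y_i$ is
connected, there is a path from $z$ to $X_i$ that avoids $Y_{3-i}$. Stop this
path at the first vertex $z_i$ that has a neighbour in $X_i$. Then
$z_i\in Y_i$, while $z$ is in neither piece. The union $K$ of the two stopped
paths satisfies (1)--(3).

To obtain (4), do this twice. From the first round, with a larger value of $w$,
keep only one set $X=X_1$, the vertex $z'=z_1$, and a shortest path $Q$ from
$z$ to $z'$ in $K$. Run the second round in the connected graph induced by
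$X\cup\{z'\}$, starting from $z'$, and add $Q$ to the resulting set $K$. The
vertices of $Q$ other than $z'$ have no neighbours in $X$, so (1)--(4) hold.
\end{proof}

A \emph{tripod} is a graph made of three paths, called legs, and is of one of
two kinds. In kind $\ob A$, the legs start at a common vertex and are otherwise
disjoint. In kind $\ob B$, the legs are disjoint and their first vertices form
a triangle. There are no other edges, and legs may have length $0$. The last
vertices of the legs are the \emph{tips}.

In Lemma~\ref{lem:step}, we may assume that $K$ induces a tripod with tips
$z,z_1,z_2$. To see this, take a shortest path $R$ from $z_1$ to $z_2$ in $K$.
It avoids $z$, by (4). Take a shortest path $S$ in $K$ from $z$ to a vertex $u$
that has a neighbour in $R$. From $R\cup S$, delete the vertices of $R$ strictly
between the first and the last neighbour of $u$ on $R$. What remains is an
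induced tripod. It has kind $\ob B$ if these two neighbours are adjacent, and
kind $\ob A$ otherwise. By (1) and (4), the leg that ends in $z$ has at least
one edge.

\begin{proof}[Proof of Lemma~\ref{lem:nojumps}]
Say that a rooted graph \emph{hangs from} $z$ if, together with a new path of
at least one edge from its root to $z$, it forms an induced subgraph of
$\vec G$. We prove the following by induction on $a+b$.
\begin{quote}
If $G\in\Kk$ is connected and has sufficiently large weight, then from every
vertex $z$ there hangs an $\ob A$-graph of depth $a$ or a $\ob B$-graph of
depth~$b$.
\end{quote}
If $a=0$ or $b=0$, any edge at $z$ will do. Otherwise, take a tripod $K$ and
sets $X_1,X_2$ from Lemma~\ref{lem:step}, with $w$ large enough for both
$(a-1,b)$ and $(a,b-1)$.

Suppose that $K$ has kind $\ob A$. Apply the hypothesis for $(a-1,b)$ to the
graph induced by $X_i\cup\{z_i\}$ and the vertex $z_i$, for $i=1,2$. If this
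gives a $\ob B$-graph of depth $b$ for some $i$, then that graph also hangs
from $z$, through a shortest path from $z_i$ to $z$ in $K$. Otherwise we get
two $\ob A$-graphs of depth $a-1$. With their paths and $K$, they form an
$\ob A$-graph of depth $a$ hanging from $z$. In both cases the subgraph is
induced, by (2) and (3) of Lemma~\ref{lem:step}. If $K$ has kind $\ob B$, argue
in the same way with $(a,b-1)$, exchanging the roles of $\ob A$ and $\ob B$.
This completes the induction.

By Lemma~\ref{lem:component}, $\Kk$ has connected members of arbitrarily large
weight. Taking $a=b$, we find that one of $\ob A,\ob B$ occurs with arbitrarily
large depth. It then occurs with every depth, since a graph of depth $n+1$
contains one of depth $n$ as an induced subgraph. As $\vec G$ is an $r$-flip of
$G$, the class $\Kk$ witnesses this obstruction.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

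%======================================================================
\section{Transductions and obstructions}\label{sec:transductions}

A transduction guesses a bounded number of vertex sets, and then defines the
vertices and edges of its output by formulas of the given logic. Transductions
are closed under composition.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
An \fo{} transduction can pass to an induced subgraph and undo a flip. By
Theorem~\ref{thm:main}, it thus suffices to \fo{} transduce, from each
obstruction, subdivisions of arbitrarily deep full binary trees. Subdivisions
of all binary trees are induced subgraphs of these, and all trees are obtained
from them by contracting edges, which can be done in \mso{}.

For $\ob A$ there is nothing to prove. For $\ob B$, mark the two non-root
corners of every triangle and delete the edges between marked vertices.

A graph generated by a dense obstruction is indexed by a full binary tree. Each
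leaf carries a graph of depth $0$, and each inner node $v$ carries a gadget
$P_v$. Guess the labels and the set of vertices carried by leaves. Let $S(x)$
be the set of neighbours of $x$ that are carried by leaves.

Suppose that the gadgets are single vertices $x_v$. Then $S(x_v)$ contains no
vertex of a leaf below $v$, and at least one vertex of every other leaf. If $u$
is in the subtree of $v$, then $x_u$ and $x_v$ have the same neighbours outside
that subtree. It follows that $u$ is in the subtree of $v$ if and only if
$S(x_v)\subseteq S(x_u)$. So the tree of inner nodes is definable.

Suppose that the gadgets are paths, and let $p_v,q_v$ be the ends of $P_v$ with
labels $m$ and $1$. Then $S(p_v)$ consists of the vertices labelled $m-1$ in
the leaves to the left of the subtree of $v$. Likewise, $S(q_v)$ consists of
the vertices labelled $2$ in the leaves to its right. Address nodes by binary
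words, and keep only the gadgets $P_v$ with $v\in\{01,10\}^*$. Inclusion of the
sets $S(\cdot)$ linearly orders the kept vertices $p_v$, and also the kept
vertices $q_v$. If $v$ is not on the last kept level, the successor of $p_v$ is
$p_{v01}$ and the successor of $q_v$ is $q_{v10}$.

Output these successor edges and the edges of the kept gadgets. The latter are
definable too. Every edge at a vertex labelled $0$ is a gadget edge. If $P_v$
is a single edge, which we can mark on $p_v$, then $q_v$ is the least of the
kept vertices $q_u$ adjacent to $p_v$. The output is a subdivided full binary
tree of about half the original depth.
\end{proof}

%======================================================================
\section{Conclusions}

The theorem of Boja\'nczyk and Ohlmann follows from an extremal choice of
colours and two facts about directed flips. Shortest jumps give the dense
obstructions, and a strongly connected graph with no fork from some vertex has
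small linear rankwidth.

We have not tried to bound the linear rankwidth that forces an obstruction of
depth $n$. The Fork Lemma loses only an additive term $10k$, but
Lemma~\ref{lem:focus} is used without any estimate. It would be interesting to
know whether, for fixed $k$, a bound linear in $n$ holds.

%======================================================================
\begin{thebibliography}{99}

\bibitem{BC}
A.~Blumensath and B.~Courcelle.
On the monadic second-order transduction hierarchy.
\emph{Logical Methods in Computer Science} 6(2), 2010.

\bibitem{BO}
M.~Boja\'nczyk and P.~Ohlmann.
Trees in graphs of large linear cliquewidth.
arXiv:2501.17556, 2025.

\bibitem{LowRank}
M.~Boja\'nczyk, M.~Pilipczuk, W.~Przybyszewski, M.~Soko\l owski and
G.~Stamoulis.
Low rank MSO.
arXiv:2502.08476, 2025.

\bibitem{BKV}
R.~Brignall, N.~Korpelainen and V.~Vatter.
Linear clique-width for hereditary classes of cographs.
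\emph{Journal of Graph Theory} 84(4), 2017.

\bibitem{CO}
M.~Choi and S.~Oum.
Excluding a forest vertex-minor.
arXiv:2612.13111, 2026.

\bibitem{Colcombet}
T.~Colcombet.
A combinatorial theorem for trees.
In \emph{ICALP}, pages 901--912, 2007.

\bibitem{CourcelleOlariu}
B.~Courcelle and S.~Olariu.
Upper bounds to the clique width of graphs.
\emph{Discrete Applied Mathematics} 101:77--114, 2000.

\bibitem{GJNW}
C.~Groenland, G.~Joret, W.~Nadara and B.~Walczak.
Approximating pathwidth for graphs of small treewidth.
\emph{ACM Transactions on Algorithms} 19(2), 2023.

\bibitem{Hick}
R.~Hickingbotham.
Induced subgraphs and path decompositions.
\emph{Electronic Journal of Combinatorics} 30(2):P2.37, 2023.

\bibitem{OS}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{Journal of Combinatorial Theory, Series B} 96(4):514--528, 2006.

\bibitem{Rao}
M.~Rao.
Clique-width of graphs defined by one-vertex extensions.
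\emph{Discrete Mathematics} 308(24), 2008.

\bibitem{RS}
N.~Robertson and P.~D.~Seymour.
Graph minors. I. Excluding a forest.
\emph{Journal of Combinatorial Theory, Series B} 35(1):39--61, 1983.

\bibitem{Siebertz}
S.~Siebertz.
Definable decompositions for graphs of bounded cliquewidth.
arXiv:2611.36387, 2026.

\end{thebibliography}

\end{document}
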